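\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\osc}{osc}
\def\we{{\mathbf w}}
\def\ve{{\mathbf v}}
\def\bw{\overline{\mathbf w}}
\def\eps{\varepsilon}
\def\one{{\mathbf 1}}
\def\LL{{\mathcal L}}

\begin{document}
\title{Best Constants in the Basic Velocity Estimates through Vorticity for the Plane Steady Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For plane steady Navier--Stokes flows, the squared difference of the mean velocities over two concentric circles is bounded by the enstrophy times a logarithmic factor. We find the optimal factor up to an additive constant. In a disk its leading coefficient is $\pi/(12\,\Gamma(1/3)^3)$, and a double logarithmic correction is necessary. In an annulus the product of two logarithms in the estimate of Korobkov and Zhuang is replaced by an explicit expression of the order of their sum. Exact solutions matching both bounds are constructed.
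\end{abstract}

\section{Introduction}

We consider the steady Navier--Stokes system
\begin{equation}\tag{NS}\label{NS}
-\Delta\we+(\we\cdot\nabla)\we+\nabla p=\mathbf 0,\qquad \nabla\cdot\we=0
\end{equation}
for the velocity $\we=(w_1,w_2)$ and the pressure $p$ in a plane disk $B_R$ or annulus $\Omega_{r_1,r_2}=\{r_1<|z|<r_2\}$. A solution with $\nabla\we\in L^2$ is called a $D$-solution. It is smooth inside the domain. Let $\omega=\partial_yw_1-\partial_xw_2$ be the vorticity and $\bw(r)$ the mean value of $\we$ over the circle $S_r=\{|z|=r\}$. For $r_1<r_2$ put
\begin{gather*}
V=|\bw(r_2)-\bw(r_1)|,\qquad D=\int_{\Omega_{r_1,r_2}}|\nabla\we|^2,\qquad D_\omega=\int_{\Omega_{r_1,r_2}}\omega^2,\\
K=\frac{D}{D_\omega},\qquad \mu=\frac1{r_1m},\qquad m=\max_{r_1\le r\le r_2}|\bw(r)|.
\end{gather*}
Note that $K\ge\frac12$.

For a general vector field, $V^2$ can be as large as a multiple of $D\ln(r_2/r_1)$. This loss is a central difficulty in the plane problem of flow around an obstacle. Gilbarg and Weinberger \cite{GW} showed that no such loss occurs for the mean pressure of a solution to \eqref{NS}. The corresponding results for the velocity are known as the basic estimates.

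\begin{thm}[\cite{GKR,KR}]\label{t:basic}
Every $D$-solution in $\Omega_{r_1,r_2}$ satisfies $V^2\le CD\ln(2+\mu)$. If $\we$ is a $D$-solution in the whole disk $B_{r_2}$, then $V^2\le CD$. The constant $C$ is universal.
\end{thm}

Since $V$ is determined by the vorticity alone (see \eqref{fourier} below), one would like to have $D_\omega$ in place of $D$. Korobkov and Zhuang recently achieved this at the price of one more logarithm.

\begin{thm}[\cite{KZ}]\label{t:KZ}
Every $D$-solution in $\Omega_{r_1,r_2}$ satisfies
$$V^2\le CD_\omega\ln(2+\mu)\ln(2+K).$$
If $\we$ is a $D$-solution in $B_{r_2}$, then $V^2\le CD_\omega\ln(2+K)$.
\end{thm}

They also showed that $V^2/D_\omega$ is unbounded among solutions in a disk. Their examples give no rate in terms of $K$. Thus the true size of the factor remained open, and so did the need for a product of logarithms. We settle both questions. The answer involves the number
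$$\kappa=\frac{\Gamma(2/3)^2}{\Gamma(1/3)}=\frac{4\pi^2}{3\,\Gamma(1/3)^3}=0.684\ldots$$
and the increasing functions
\begin{align*}
F_1(K)&=\frac\kappa4\bigl(\ln K+\ln\ln(2+K)\bigr),\\
F_2(\mu,K)&=\max\Bigl\{\ln(\mu\Lambda),\ \frac14\ln(K\Lambda)\Bigr\}+\frac\kappa4\ln(K\Lambda),\qquad \Lambda=\ln(2+\mu+K).
\end{align*}
We assume $D_\omega>0$, since otherwise $V=0$. The constants $C$ below are universal.

\begin{thm}\label{t:disk}
Let $\we$ be a $D$-solution in $B_R$. Then for all $0\le r_1<r_2\le R$,
$$V^2\le\frac{D_\omega}{4\pi}\bigl(F_1(K)+C\bigr).$$
\end{thm}

\begin{thm}\label{t:ann}
Let $\we$ be a $D$-solution in $\Omega_{r_1,r_2}$, $r_1>0$. Then
$$V^2\le\frac{D_\omega}{4\pi}\bigl(F_2(\mu,K)+C\bigr).$$
\end{thm}

\begin{cor}
In an annulus, $V^2\le CD_\omega\bigl(\ln(2+\mu)+\ln(2+K)\bigr)$.
\end{cor}

Neither $F_1$ nor $F_2$ can be lowered by more than a constant.

\begin{thm}\label{t:sharp}
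There is a universal $K_0$ such that the following holds for all $K\ge K_0$ and $\mu>0$.
\begin{itemize}
\item[(a)] There is a $D$-solution in $B_1$ for which, with $r_1=0$ and $r_2=1$, we have $D/D_\omega\le K$ and $4\pi V^2/D_\omega\ge F_1(K)-C$.
\item[(b)] There is a $D$-solution in an annulus for which $D/D_\omega\le K$, $1/(r_1m)\le\mu$ and $4\pi V^2/D_\omega\ge F_2(\mu,K)-C$.
\end{itemize}
\end{thm}

In particular, the logarithm in the disk case of Theorem~\ref{t:KZ} has the right order, and its best asymptotic coefficient is $\kappa/(16\pi)=\pi/(12\,\Gamma(1/3)^3)$. We do not determine the additive constants, and we make no claim of sharpness for $K<K_0$. The combination of a logarithm and a double logarithm is familiar from sharp Brezis--Gallou\"et inequalities \cite{IMM,BDZ}.

We now describe the ideas. As in \cite{KZ}, we split the complex velocity into a holomorphic part $\sum a_kz^k$ and a part generated by the vorticity. On the scales where the holomorphic part is small we apply Theorem~\ref{t:basic} with $\mu\le1$. This is the only deep result that we use. On the other scales we single out the maximal term $a_kz^k$, as in Wiman--Valiron theory. Transport by this term forces linear relations between the Fourier modes of $\omega$. Because of them, a unit of logarithmic length adds at most a number $\kappa_k\le1$ to $4\pi V^2/D_\omega$, while it uses up $2|k|$ units of $\ln K$. Among the growing terms the best is $z^2$, with $\kappa_2=\kappa$. Among the decaying terms the best is the dipole $z^{-2}$, with $\kappa_{-2}=1$. In a disk the dipole is ruled out by a quantitative form of the Prandtl--Batchelor principle \cite{Ba}, which we derive from Amick's maximum principle \cite{Am}.

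The examples realize these extremal configurations. Put $\theta_j=(2j+1)\pi/6$ and
$$g(\theta)=\sin\theta_j\,|2\sin3\theta|^{-1/3}\quad\text{for }|\theta-\theta_j|<\pi/6,$$
and let $A_j=\Omega_{2^j,2^{j+1}}$.

\begin{thm}\label{t:exist}
There are universal constants $\eps,C>0$ with the following property. Let $R\ge2$ and $0<\nu\le\nu_0(R)$, and consider one of three cases:
\begin{itemize}
\item[(I)] $\Omega=B_R$, \ $r_1=r_*=0$, \ $\ell=0$;
\item[(II)] $\Omega=\Omega_{r_1,R}$, \ $r_1=1/R$, \ $r_*=1$, \ $\ell=\ln R$;
\item[(III)] $\Omega=\Omega_{r_1,R}$, \ $0<r_1\le\nu/4$, \ $r_*=\nu$, \ $\ell=\ln(\nu/r_1)$.
\end{itemize}
Then there is a field $\ve$ such that $\ve/\nu$ solves \eqref{NS} in $\Omega$, $\int_\Omega|\nabla\ve|^2\le C(R^4+\ell)$, and the vorticity of $\ve$ equals
\begin{equation}\label{profile}
\frac\eps r\Bigl(\sin\theta\,\one_{r_1<r<r_*}+\kappa\,g(\theta)\,\one_{1<r<R}\Bigr)+\omega',\qquad \sum_{j\in\mathbb Z}\|\omega'\|_{L^2(\Omega\cap A_j)}\le C.
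\end{equation}
\end{thm}

The idea of prescribing a vorticity that is constant on the streamlines of a strong potential flow comes from \cite{KZ}, where it is credited to X.~Ren. See \cite{BHN} for the linear theory of large drifts. In our setting the vorticity visibly displaces the streamlines, so the profile has to be part of the fixed point. In case (III) we also have to control the wake of a Stokeslet.

Section~\ref{s:prel} contains the preliminaries. Theorems~\ref{t:disk} and~\ref{t:ann} are proved in Section~\ref{s:upper}, Theorem~\ref{t:exist} in Section~\ref{s:exist}, and Theorem~\ref{t:sharp} in Section~\ref{s:sharp}.

\section{Preliminaries}\label{s:prel}

The letters $C,c$ denote positive universal constants. We write $\nabla^\perp=(\partial_y,-\partial_x)$, so that a stream function satisfies $\we=\nabla^\perp\psi$ and $\Delta\psi=\omega$. Solutions obey $\Delta\omega=\we\cdot\nabla\omega$, and \eqref{NS} is invariant under the scaling $\we\mapsto\lambda\we(\lambda z)$.

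Let $\we$ be a solution that is smooth in the closure of $\Omega_{r_1,r_2}$, $r_1>0$. Write $z=e^{s+i\theta}$, $s_i=\ln r_i$, and
$$W=w_1-iw_2,\qquad q=|z|\,\omega .$$
Let $W_k(s)$, $q_k(s)$ be the Fourier coefficients in $\theta$, and let $\|\cdot\|$ be the norm of $L^2(d\theta/2\pi)$. The identity $\partial_{\bar z}W=i\omega/2$ becomes
\begin{equation}\label{fourier}
(\partial_s+i\partial_\theta)W=ie^{-i\theta}q,\qquad\text{that is,}\qquad W_k'-kW_k=iq_{k+1}.
\end{equation}
In particular $W_0'=iq_1$. Put $E(s)=\frac12\|q(s)\|^2$. Since $q$ is real,
$$E\ge\sum_{k\ge1}|q_k|^2,\qquad D_\omega=4\pi\int E\,ds,\qquad D=2\pi\sum_k\int\bigl(|W_k'|^2+k^2|W_k|^2\bigr)ds.$$
For an interval $I\subset[s_1,s_2]$ define
$$V(I)=\Bigl|\int_Iq_1\,ds\Bigr|,\qquad J(I)=2V(I)-\int_IE\,ds,\qquad P(I)=\int_I(\sqrt E-1)_+^2\,ds.$$
Then $V=V([s_1,s_2])$, and $J$ is subadditive. Put
$$Q=1+\sqrt{P([s_1,s_2])}.$$
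We shall use without comment that
\begin{equation}\label{Q}
\int_I\|q\|^2ds\le4Q^2\ \text{ if }|I|\le1,\qquad |W_0(s)-W_0(t)|\le CQ(1+|s-t|).
\end{equation}
For $0\le\vartheta\le1$ and $x\ge0$ we have $2\sqrt\vartheta\,x-x^2\le\vartheta-(x-1)_+^2$. Hence
\begin{equation}\label{VJ}
V(I)\le\sqrt\vartheta\int_I\sqrt E\,ds+CQ\quad\Longrightarrow\quad J(I)\le\vartheta|I|+CQ-P(I).
\end{equation}
The left inequality always holds for $\vartheta=1$.

\begin{lemma}\label{l:dec}
Let $s_2-s_1\ge1$. Then $W=W_0(s)+\sum_{k\ne0}a_kz^k+W^B$, where $\|W^B(s)\|\le CQ$. The function
$$h(s)=\max_{k\ne0}\ \ln\bigl(|a_k|e^{ks}\bigr),\qquad s\in[s_1,s_2],$$
is either identically $-\infty$, or convex and piecewise affine with nonzero integer slopes. Moreover $e^h\le C\sqrt D$, and
\begin{equation}\label{F}
\|W(s)-W_0(s)\|\le C\bigl(Q+e^{h(s-1)}+e^{h(s+1)}\bigr),\qquad s_1+1\le s\le s_2-1.
\end{equation}
\end{lemma}

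\begin{proof}
Put $a_k=W_k(s_2)e^{-ks_2}$ for $k>0$ and $a_k=W_k(s_1)e^{-ks_1}$ for $k<0$. Integrating \eqref{fourier} from the corresponding endpoint gives
$$|W_k(s)-a_ke^{ks}|\le\int e^{-|s-t|}|q_{k+1}(t)|\,dt.$$
Minkowski's inequality and \eqref{Q} yield the bound for $W^B$. Next, $|a_k|e^{ks}\le\max_i|W_k(s_i)|$. The right side tends to zero as $|k|\to\infty$, so only finitely many $k$ matter in $h$. It is at most $C\sqrt D$ by the one-dimensional trace inequality. Finally, $|a_k|e^{ks}\le e^{-|k|}\max_\pm e^{h(s\pm1)}$, which gives \eqref{F}.
\end{proof}

For $n=1,2,3$ let $\gamma_j=\gamma_j^{(n)}$ be the Taylor coefficients of $(1-x)^{-1/n}$:
\begin{equation}\label{gamma}
\gamma_0=1,\qquad n(j+1)\gamma_{j+1}=(1+nj)\gamma_j,\qquad \gamma_j\asymp(j+1)^{1/n-1}.
\end{equation}
The series $\sum\gamma_j^2$ diverges for $n=1,2$. For $n=3$, Gauss's summation formula gives
\begin{equation}\label{gauss}
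\sum_{j\ge0}\gamma_j^2={}_2F_1\bigl(\tfrac13,\tfrac13;1;1\bigr)=\frac{\Gamma(1/3)}{\Gamma(2/3)^2}=\frac1\kappa .
\end{equation}
It is important that $\kappa>\frac23$. This holds because $\Gamma(1/3)^3<2.7^3<2\pi^2$.

The last lemma of this section concerns solutions in a disk. Its point is that the right-hand sides contain no information about $\we$ near the origin.

\begin{lemma}\label{l:disk}
Let $\we=\nabla^\perp\psi$ be a $D$-solution in $B_{4\rho}$. Put
$$\delta=\|\omega\|_{L^2(\Omega_{\rho,4\rho})},\qquad U=\delta+\rho^{-1}\|\we\|_{L^2(\Omega_{\rho,4\rho})}.$$
Then
\begin{gather}
\int_{B_\rho}\frac{|\omega|}{|z|}\le C(1+\rho U)^{2/3}\delta,\label{d1}\\
\osc_{S_r}\psi\le C\rho\Bigl(U+\frac\rho r\|\omega\|_{L^2(\Omega_{r/2,2r})}\Bigr),\qquad 0<r\le\rho.\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, let $\rho=1$. The interior div--curl estimate gives $\|\we\|_{H^1(\Omega_{3/2,7/2})}\le CU$. Take $\chi\in C_0^\infty(B_3)$ equal to $1$ on $B_2$, and put $X=\|\nabla(\chi\omega)\|_{L^2}$. As in \cite{GW}, test the vorticity equation with $\chi^2\omega$. By the Gagliardo--Nirenberg inequality in $\Omega_{2,3}$,
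$$X^2=\int\omega^2\bigl(|\nabla\chi|^2+\chi\,\we\cdot\nabla\chi\bigr)\le C\delta^2+C\|\we\|_{L^4(\Omega_{2,3})}\,\delta^{3/2}(X+\delta)^{1/2}.$$
Therefore
\begin{equation}\label{H1}
\|\omega\|_{H^1(B_2)}\le CX\le C(1+U)^{2/3}\delta,
\end{equation}
and \eqref{d1} follows from the embedding $H^1\subset L^4$.

To prove \eqref{d2}, normalize $\psi$ to have zero mean on $S_2$. Then $T:=U+\max_{S_2}|\psi|\le CU$. If $U\le1$, then \eqref{H1} and $\Delta\psi=\omega$ give $|\psi|\le CU$ in $B_2$. Let $U>1$ and $z_0\in S_r$. It suffices to bound $\psi(z_0)$ from above, the lower bound being symmetric, and we may assume $\psi(z_0)>5T$. All sets below are taken in $B_2$.

Testing $\Delta\psi=\omega$ with $\min\{(\psi-T)_+,3T\}$ and using \eqref{H1}, we get
$$\int_{\{T<\psi<4T\}}|\nabla\psi|^2\le3T\|\omega\|_{L^1(B_2)}\le CU^{8/3}.$$
By the coarea formula and \eqref{H1}, $\int_T^{4T}\int_{\{\psi=t\}}|\nabla\omega|\,d\mathcal H^1dt\le CU^{3}$. So there are regular values $t_1\in(T,2T)$ and $t_2\in(3T,4T)$ with
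$$\int_{\{\psi=t_i\}}|\nabla\omega|\,d\mathcal H^1\le CU^2.$$
Let $O_i\Subset B_2$ be the component of $\{\psi>t_i\}$ containing $z_0$, and let $\Gamma_i$ be the Jordan curve forming its outer boundary. Both curves enclose $O_2$.

The Bernoulli function $\Phi=p+\frac12|\we|^2$ satisfies $\nabla\Phi=\omega\nabla\psi+\nabla^\perp\omega$. Hence $\osc_{\Gamma_i}\Phi\le CU^2$. Consider Amick's functions $G_i=\Phi-(\psi-t_i)\omega$. We have
$$\nabla G_i=\nabla^\perp\omega-(\psi-t_i)\nabla\omega,\qquad \Delta G_i=-\bigl(\nabla\psi+(\psi-t_i)\we\bigr)\cdot\nabla\omega .$$
Since $|\nabla\omega|\le|\nabla G_i|$, the two-sided maximum principle holds for $G_i$ \cite{Am}. As $G_i=\Phi$ on $\Gamma_i$, we obtain $\osc_{O_2}G_i\le CU^2$. But $G_2-G_1=(t_2-t_1)\omega$, so
\begin{equation}\label{PB}
\osc_{O_2}\omega\le CU.
\end{equation}
The function $v=(\psi-t_2)\one_{O_2}$ satisfies $0\le v\le\sup_{O_2}|\omega|$ by comparison in $O_2\subset B_2$. Also $\Delta v\ge-|\omega|$ in the sense of distributions. Let $B'$ be the disk with centre $z_0$ and radius $r/2$, and put $\delta'=\|\omega\|_{L^2(B')}$. The mean value inequality and \eqref{PB} give
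$$v(z_0)\le\frac{|O_2\cap B'|}{|B'|}\sup_{O_2}|\omega|+Cr\delta'\le\frac1{|B'|}\int_{B'}|\omega|+CU+Cr\delta'\le C\Bigl(U+\frac{\delta'}r\Bigr).$$
Since $t_2\le CU$, this proves \eqref{d2}.
\end{proof}

\section{The basic estimates with the best constants}\label{s:upper}

We begin with a range of scales on which one Laurent term dominates the velocity.

\begin{lemma}\label{l:tr}
Let $k\in\{-1,0,1,2\}$, $I=[\alpha,\beta]\subset[s_1,s_2]$ and $d(s)=\min\{s-\alpha,\beta-s\}$. Let $a\in\mathbb C$ and $b(s)=|a|e^{ks}$. Suppose that
\begin{equation}\label{hyp}
e^\alpha b(\alpha)\ge c,\qquad \|W-az^k\|(s)\le Ce^{-d(s)/2}\,b(s)\quad\text{whenever }d(s)\ge1.
\end{equation}
Then
$$V(I)\le\sqrt{\kappa_k}\int_I\sqrt E\,ds+CQ,\qquad\text{where}\quad\kappa_{-1}=\kappa_0=0,\quad\kappa_1=\tfrac13,\quad\kappa_2=\kappa.$$
\end{lemma}

\begin{proof}
In the variables $(s,\theta)$ the weak form of the vorticity equation reads
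\begin{equation}\label{weak}
\iint q\,\Bigl[2e^{-s}(\partial_s^2+\partial_\theta^2)\eta+\overline We^{-i\theta}(\partial_s-i\partial_\theta)\eta+We^{i\theta}(\partial_s+i\partial_\theta)\eta\Bigr]ds\,d\theta=0
\end{equation}
for smooth complex $\eta$ with compact support. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put
$$\ell_j=8\ln(j+2),\qquad\chi_j(s)=\chi(s-\alpha-\ell_j)\,\chi(\beta-s-\ell_j)\quad(j\ge0),\qquad\chi_{-1}=1.$$
Then $\chi_j=0$ where $d\le\ell_j$, $\chi_j=1$ where $d\ge\ell_j+1$, and $|\chi_j-\chi_{j-1}|\le C/(j+1)$.

If $k=-1$, take $\eta=\chi_0\bar z$. The bracket in \eqref{weak} equals
$$e^{-i\theta}\bigl[2a\chi_0+(a+\bar a+4)\chi_0'+2\chi_0''\bigr]$$
up to a term of norm at most $C|a|e^{-d/2}$. Since $|a|\ge c$, we get $V(I)\le CQ$.

Now let $k\ge0$ and $n=k+1$. After a rotation of the plane we may assume $a>0$. Put $l_j=1+2nj$ and take $\eta=\chi_j\,b^{-1}e^{-i(l_j+n)\theta}$. Replacing $W$ by $az^k$ in the last two terms of the bracket gives
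$$\bigl(\chi_j'+2(1+nj)\chi_j\bigr)e^{-il_j\theta}+\bigl(\chi_j'-2n(j+1)\chi_j\bigr)e^{-il_{j+1}\theta}.$$
We have $e^sb(s)\ge ce^{d}$. So the viscous term and the error of the replacement have norm at most $C(j+1)^2e^{-d/2}$. They vanish where $d\le\ell_j$, hence contribute $O(Q(j+1)^{-2})$ to \eqref{weak}. With $y_j=q_{l_j}/\gamma_j$, the recurrence \eqref{gamma} yields
\begin{equation}\label{chain}
2(1+nj)\gamma_j\int\chi_j\,(y_j-y_{j+1})\,ds=-\int\chi_j'\,(q_{l_j}+q_{l_{j+1}})\,ds+O\Bigl(\frac Q{(j+1)^2}\Bigr).
\end{equation}

Choose weights $\lambda_j\ge0$ as follows.
\begin{itemize}
\item For $n=1$, let $\lambda_j=0$.
\item For $n=2$, fix $j_0$ with $S=\sum_{j\le j_0}\gamma_j^2\ge3$. Let $\lambda_j=\gamma_j^2/S$ for $j\le j_0$, and $\lambda_j=0$ otherwise.
\item For $n=3$, let $\lambda_j=\kappa\gamma_j^2$.
\end{itemize}
Put $T_j=1-\sum_{i\le j}\lambda_i\ge0$ and $T_{-1}=1$. By \eqref{gamma} and \eqref{gauss}, in all three cases
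\begin{equation}\label{weights}
\sum_j\frac{\lambda_j^2}{\gamma_j^2}\le\kappa_k,\qquad \frac1{\gamma_j}\Bigl(\lambda_j+\frac{T_j}{j+1}\Bigr)\le\frac C{(j+1)^{2/3}}.
\end{equation}
Summation by parts gives, for every $s\in I$,
$$q_1=y_0=\sum_{j\ge0}\lambda_jy_j+\sum_{j\ge0}\bigl[(\chi_{j-1}-1)\lambda_j+(\chi_{j-1}-\chi_j)T_j\bigr]y_j+\sum_{j\ge0}T_j\chi_j(y_j-y_{j+1}).$$
By \eqref{weights} and the Cauchy--Schwarz inequality, the first sum is at most $\sqrt{\kappa_kE}$ in modulus. In the second sum only indices with $\ell_j+1>d$ occur, so its modulus is at most
$$C\|q\|\Bigl(\sum_{\ell_j+1>d}(j+1)^{-4/3}\Bigr)^{1/2}\le C\|q\|e^{-d/48}.$$
The integral of this over $I$ is $O(Q)$. We integrate the third sum using \eqref{chain}. By \eqref{weights}, the terms with $\chi_j'$ obey the same pointwise bound $C\|q\|e^{-d/48}$, and the remainders add up to $O(Q)$. The lemma follows.
\end{proof}

Theorems~\ref{t:disk} and~\ref{t:ann} will be deduced from an additive inequality.

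\begin{prop}\label{p:add}
Let $\we$ be a $D$-solution in $\Omega_{r_1,r_2}$ and $m_0=\min_{[r_1,r_2]}|\bw|$. For $\tau>0$ put
$$\Lambda_\tau=\frac14\ln\Bigl(1+\frac D{\tau^2}\Bigr),\qquad \Theta=\max\Bigl\{\ln\frac1{r_1\max\{\tau,m_0\}},\ \Lambda_\tau\Bigr\}.$$
Then
\begin{equation}\label{add}
2\tau V\le\frac{D_\omega}{4\pi}+\tau^2\bigl(\Theta+\kappa\Lambda_\tau+C\bigr).
\end{equation}
If $\we$ is a $D$-solution in $B_{r_2}$, then \eqref{add} holds with $\Theta$ replaced by $0$, and $r_1=0$ is allowed.
\end{prop}

\begin{proof}
By scaling we may take $\tau=1$, so we have to estimate $J([s_1,s_2])$. By exhaustion we may assume that $r_1>0$ and that $\we$ is smooth up to the boundary. We may also assume $s_2-s_1>4$, since otherwise $J([s_1,s_2])\le4$.

\medskip
{\sc Step 1: splitting of the scales.} Let $[s_-,s_+]=\{h\le\ln Q\}$. If this set is empty, let $s_-=s_+$ be the minimum point of $h$. Call $[s_1,s_-]$ and $[s_+,s_2]$ the left and right ranges, and discard a range if it is a single point. On these ranges, respectively,
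\begin{equation}\label{growth}
e^{h(s)}\ge Qe^{|s-s_\pm|}.
\end{equation}
On each range put $a_0=W_0(s_\pm)$ and $H=\max\{h,\ln|a_0|\}$. This function is convex, with integer slopes that are $\le0$ on the left range and $\ge0$ on the right one. Let $[s_1,s_*]$ be the part of the left range where the slope is $\le-2$, with $s_*=s_1$ if there is none.

Put $N(s)=\max\{Q,|W_0(s)|,e^{h(s)}\}$. By \eqref{Q} and \eqref{growth}, on both ranges
\begin{equation}\label{side}
|W_0(s)-a_0|+\|W^B(s)\|\le Ce^{-|s-s_\pm|/2}e^{h(s)},\qquad N(s)\le Ce^{H(s)}.
\end{equation}
Let $s_0$ be the largest $s\in[s_1+4,s_2]$ such that $e^tN(t)\le1$ for all $t\in[s-4,s]$. Put $s_0=s_1$ if there is no such $s$. Then
\begin{equation}\label{Pe}
\text{every interval of length $4$ in $[s_0,s_2]$ contains a point $t$ with }e^tN(t)>1.
\end{equation}
Put $s_\sharp=\max\{s_0,s_*\}$. The interval $[s_\sharp,s_2]$ splits into at most seven intervals:
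\begin{itemize}
\item its intersection $I_M$ with $[s_-,s_+]$;
\item intervals $I_k$ on which $H$ has slope $k\in\{-1,0,1,2\}$, two of them for $k=0$;
\item an interval $I_3$ on which the slope is at least $3$.
\end{itemize}

{\sc Step 2: the intervals $I_k$.} Let $k\le2$, $I_k=[\alpha,\beta]$, and $b=|a_k|e^{ks}=e^H$. We may assume $|I_k|\ge4$, since otherwise $V(I_k)\le CQ$. The $k$-th term is maximal at both endpoints, so
$$|a_j|e^{js}\le e^{-|j-k|d(s)}b(s)\quad\text{for all }j\in\mathbb Z,\ s\in I_k.$$
Together with \eqref{side}, this gives the second condition in \eqref{hyp}. The first follows from \eqref{Pe} and \eqref{side}. Lemma~\ref{l:tr} and \eqref{VJ} now yield
$$J(I_k)\le\kappa_k|I_k|+CQ-P(I_k).$$
This also holds for $I_3$ with $\kappa_3=1$. Because $\kappa>\frac23$, we have $\kappa_k\le\frac\kappa2k$ for $k=1,2,3$. By Lemma~\ref{l:dec} and \eqref{growth},
$$\sum_k\kappa_k|I_k|\le\frac\kappa2\sum_{k=1}^3k|I_k|\le\frac\kappa2\ln_+(C\sqrt D)\le\kappa\Lambda_1+C.$$

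{\sc Step 3: the middle interval.} We claim that
\begin{equation}\label{mid}
V(I_M)\le CQ+C\Bigl(\int_{I_M}E\,ds\Bigr)^{1/2}.
\end{equation}
Let $I_M=[\alpha,\beta]$. We may assume $|I_M|>10$. By \eqref{Pe} there is $t\in[\alpha+2,\alpha+6]$ with $e^t\max\{Q,|W_0(t)|\}>1$. Put $I'=[t,\beta-2]$, so that $V(I_M)\le V(I')+CQ$.

By \eqref{F}, $\|W-W_0\|\le CQ$ on $[\alpha+1,\beta-1]$. Take a cutoff $\chi(s)$ supported in this interval and equal to $1$ on $[\alpha+2,\beta-2]$. The function $f=\chi\,(W-W_0)$ satisfies $\iint|\nabla_{s,\theta}f|^2=\iint|(\partial_s+i\partial_\theta)f|^2$. By \eqref{fourier}, the Dirichlet integral of $\we$ over the annulus corresponding to $I'$ is therefore at most $C\int_{I_M}E+CQ^2$.

If $V(I')\le2Q$, then \eqref{mid} is clear. Otherwise $\max_{I'}|W_0|\ge\max\{Q,|W_0(t)|\}>e^{-t}$. So the parameter $\mu$ of that annulus is at most $1$, and Theorem~\ref{t:basic} gives \eqref{mid}. Consequently
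$$J(I_M)\le CQ-\frac12\int_{I_M}E\,ds\le CQ-\frac12P(I_M).$$

{\sc Step 4: the inner interval.} We claim that
\begin{equation}\label{inner}
J([s_1,s_\sharp])\le\Theta+CQ-P([s_1,s_\sharp]),
\end{equation}
with $0$ in place of $\Theta$ for a disk. If $s_0>s_1$, then $e^{s_0}\max\{1,m_0\}\le1$. If $s_*>s_1$, then $2(s_*-s_1)\le h(s_1)-h(s_*)\le\ln(C\sqrt D)$. Hence $s_\sharp-s_1\le\Theta+C$, and \eqref{VJ} gives \eqref{inner} for an annulus.

Now let $\we$ be a solution in $B_{r_2}$. It is enough to show that $V([s_1,s_0])\le CQ$ and $s_*-s_1\le C$.

Suppose $s_0>s_1$ and apply Lemma~\ref{l:disk} with $\rho=e^{s_0-3}$. By \eqref{F} and the choice of $s_0$, we have $\rho U\le C$. So \eqref{d1} gives $V([s_1,s_0])\le CQ$.

Next suppose that $s_*-s_1\ge2A+1$, where $A\ge3$. The constants below do not depend on $A$. Put $s'=s_*-A$ and
$$M=e^{h(s'-1)}=|a_k|e^{k(s'-1)},\qquad k\le-2.$$
By \eqref{growth}, $M\ge Qe^A$. By \eqref{side} and \eqref{F}, $\|W\|\le CM$ on $[s',s'+2]$. Apply \eqref{d2} with $\rho=e^{s'}$ and $r=e^s$, where $s=s'-A$. This gives $\osc_{S_r}\psi\le C\rho M$. Comparing the coefficients of $e^{i(k+1)\theta}$ in the identity $\operatorname{Re}(We^{i\theta})=r^{-1}\partial_\theta\psi$, we obtain
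$$\bigl|W_k(s)+\overline{W_{-k-2}(s)}\bigr|\le C|k|e^AM.$$
On the other hand, $|W_k(s)|\ge Me^{|k|(A-1)}-CQ$. Also $|W_{-k-2}(s)|\le CM+CQA\le CM$, because $-k-2\ge0$. Thus $e^{|k|(A-1)}\le C|k|e^A$. Since $|k|\ge2$, this forces $A\le C$. So \eqref{inner} holds in both settings.

\medskip
Adding the estimates of Steps 2--4, we get
$$J([s_1,s_2])\le\Theta+\kappa\Lambda_1+CQ-\tfrac12(Q-1)^2\le\Theta+\kappa\Lambda_1+C,$$
again with $0$ in place of $\Theta$ for a disk.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{t:disk}]
Put $L=4\pi V^2/D_\omega$. We may assume $L\ge1$. Take $\tau=V/L$ in \eqref{add}. Then $2\tau V-D_\omega/4\pi=\tau^2L$ and $D/\tau^2=4\pi KL$, so
$$L\le\frac\kappa4\ln(KL)+C.$$
This first gives $L\le C\ln(2+K)$. Substituting this bound into the right side gives $L\le F_1(K)+C$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{t:ann}]
Let $V^*\ge V$ be the maximum of $|\bw(r)-\bw(r')|$ over $r,r'\in[r_1,r_2]$. Apply Proposition~\ref{p:add} to the subannulus where it is attained. The right side of \eqref{add} is monotone with respect to the annulus, so \eqref{add} holds with $V^*$ in place of $V$.

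Put $L=4\pi(V^*)^2/D_\omega$, assume $L\ge1$, and take $\tau=V^*/L$. Since $m\le m_0+V^*\le2L\max\{\tau,m_0\}$, we obtain as before
$$L\le\max\Bigl\{\ln(\mu L),\frac14\ln(KL)\Bigr\}+\frac\kappa4\ln(KL)+C.$$
Hence $L\le C\Lambda$, and then $L\le F_2(\mu,K)+C$.
\end{proof}

\section{Existence of solutions with a prescribed vorticity profile}\label{s:exist}

\begin{proof}[\sc Proof of Theorem \ref{t:exist}]
We choose small numbers $\delta$, $\eps\le\delta$ and $\nu_0(R)$, in this order. The constants $C,c$ do not depend on them, and $C_R,c_R$ depend only on $R$.

\medskip
{\sc Step 1: the class of flows.} In cases (I) and (III) let $\mathcal D=B_R$ and $f=z+z^3/3$. In case (II) let $\mathcal D=\Omega$ and $f=z+z^3/3-1/z$. Put $\varphi=\operatorname{Re}f$ and $\psi_A=\operatorname{Im}f$, so that $\nabla\varphi=\nabla^\perp\psi_A$. For $\sigma\in L^{5/2}(\mathcal D)$, extended by zero, define
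$$[\sigma]_j=2^{j/5}\|\sigma\|_{L^{5/2}(A_j)}.$$
Note that $\|\sigma\|_{L^2(A_j)}\le C[\sigma]_j$. Let $\mathcal K\subset L^{5/2}(\mathcal D)$ be the closed convex set of functions that are odd in $y$ and satisfy:
\begin{itemize}
\item $[\sigma]_j\le\delta$ for all $j$;
\item in cases (I) and (III), also $\sum_{j<0}[\sigma]_j\le\delta$;
\item in case (III), also $\psi_A|\sigma|\le\delta(1+\psi_A)$ in the strip $0<y<\frac12$.
\end{itemize}
For $\sigma\in\mathcal K$ let $G\sigma$ be its Newtonian potential plus a multiple of $y$, chosen so that $\nabla G\sigma$ has zero mean on $S_1$. Then $G\sigma$ is odd in $y$, and its complex velocity is
$$\frac1{2\pi i}\int\sigma(\zeta)\Bigl(\frac1{\zeta-z}-\frac{\one_{|\zeta|>1}}\zeta\Bigr).$$
For $z\in A_j$, H\"older's inequality bounds this by $C\sum_i2^{-|i-j|}[\sigma]_i+C\sum'[\sigma]_i$, where $\sum'$ runs over $i$ between $0$ and $j$. Integrating along circles from the real axis, we obtain
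\begin{equation}\label{G}
|\nabla G\sigma|+r^{-1}|G\sigma|\le C\delta(1+|\ln r|).
\end{equation}
In cases (I) and (III), $|\ln r|$ can be replaced by $\ln_+r$.

In case (III) we add a Stokeslet $\psi_S=\frac\eps2\,y\,\eta(r)$. Here $\eta$ is smooth, constant near $0$, equal to $\ln(r/\nu)$ on $[r_1,\nu/2]$ and to $0$ for $r\ge\nu$. We choose it so that $|\eta|\le C\ln(2\nu/r)$ for $r<\nu$ and $|\eta^{(i)}|\le Cr^{-i}$ for $1\le i\le4$. Then $\omega_S=\Delta\psi_S$ equals $\eps\sin\theta/r$ for $r_1\le r\le\nu/2$. In the other cases put $\psi_S=0$. Define
$$\psi=\psi_A+G\sigma,\qquad\ve=\nabla^\perp(\psi+\psi_S),\qquad\LL=-\nu\Delta+\ve\cdot\nabla .$$

{\sc Step 2: the inviscid profile.} By \eqref{G},
\begin{equation}\label{C1}
3r^{-3}\psi=\sin3\theta+O(1/r)\quad\text{in $C^1$ with respect to $\theta$, for }r\ge1.
\end{equation}
Fix a large universal $r_0$. Call \emph{the core} the set $\{r\le r_0\}$ in cases (I) and (III), and the set $\{1/r_0\le r\le r_0\}$ in case (II). By \eqref{G}, $\ve\cdot\nabla\varphi\ge1$ outside the core. Fix a universal $T\ge1$ such that $|\psi|<T/2$ on the core.

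Take a smooth $F$ with $F(t)=0$ for $t\le T$, $F(t)=(6t)^{-1/3}$ for $t\ge2T$, and $0\le F(t)\le(6t)^{-1/3}$ in between. Take a smooth odd $\tilde F$ with $\tilde F=0$ on $[-T,T]$ and $\tilde F(t)=t$ for $|t|\ge2T$. With $\Sigma_j=\{r>r_0,\ |\theta-\theta_j|<\pi/3\}$, put
$$\omega_1=\eps\kappa\sum_{j=0}^5\sin\theta_j\,\one_{\Sigma_j}F\bigl((-1)^j\psi\bigr)+\eps\,\one_{r<1/r_0}\tilde F(\psi),$$
where the last term is present only in case (II). By \eqref{C1}, $(-1)^j\psi<0$ on the rays bounding $\Sigma_j$. So each term vanishes near the boundary of the set appearing in its indicator. Consequently $\omega_1$ is odd in $y$, is supported in $\{|\psi|\ge T\}$, and
$$\ve\cdot\nabla\omega_1=0,\qquad\|\omega_1\|_{C^1(\overline{\mathcal D})}+\|\Delta\omega_1\|_{L^2(\mathcal D)}\le C_R.$$

For $r\ge r_0$, \eqref{C1} shows that $\{\theta:|\psi|<tr^3\}$ has measure at most $Ct$. Hence $r\omega_1$ is bounded by $C\eps$ in $L^{5/2}(d\theta)$. For large $r$ and $|\sin3\theta|\ge r^{-1/2}$ we have $r\omega_1=\eps\kappa g\,(1+O(r^{-1/2}))$. Applying H\"older's inequality on the remaining set, we get
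\begin{equation}\label{om1}
[\omega_1]_j\le C\eps,\qquad\|r\omega_1-\eps\kappa g\|\le C\eps r^{-1/20}\quad(1\le r\le R).
\end{equation}
For $r\le1$ we have $\omega_1=0$ in cases (I) and (III). In case (II), $\psi=r^{-1}\sin\theta+O(1)$ there, so
\begin{equation}\label{om2}
|r\omega_1-\eps\sin\theta|\le C\eps r\qquad(1/R\le r\le1),
\end{equation}
and the first bound in \eqref{om1} holds for all $j$.

Define $\mathcal T\sigma=\omega_1+u_1+u_2$, where $u_1,u_2\in H^1_0(\mathcal D)$ are the unique solutions of
$$\LL u_1=\nu\Delta\omega_1,\qquad\LL u_2=-\one_{r>r_1}\LL\omega_S.$$
Both are odd in $y$, and $u_2=0$ in cases (I) and (II).

\medskip
{\sc Step 3: the viscous correction $u_1$.} Testing with $u_1$ gives $\|\nabla u_1\|_{L^2}^2=\int u_1\Delta\omega_1$, so $\|u_1\|_{H^1}\le C_R$. Let $\zeta$ be smooth, with $\zeta(t)=0$ for $|t|\le T/2$ and $\zeta(t)=1$ for $|t|\ge T$. Test the equation with $\zeta(\psi)^2\varphi\,u_1$. Since $\zeta(\psi)$ vanishes on the core and $\ve\cdot\nabla\zeta(\psi)=0$, we obtain
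$$\int\zeta(\psi)^2u_1^2\le\int\zeta(\psi)^2u_1^2\ \ve\cdot\nabla\varphi\le C_R\,\nu.$$
As $\zeta(\psi)=1$ on the support of $\omega_1$, the first identity now gives $\|\nabla u_1\|_{L^2}^2\le C_R\nu^{1/2}$. Therefore
\begin{equation}\label{u1}
\sum_j[u_1]_j\le C_R\,\nu^{1/4}.
\end{equation}
Moreover $\LL(\omega_1+u_1)=0$. By the maximum principle,
\begin{equation}\label{u1b}
|\omega_1+u_1|\le\sup|\omega_1|\le C\eps\quad\text{in case (III)}.
\end{equation}

{\sc Step 4: the wake $u_2$ in case (III).} The function $\omega_S$ is harmonic for $r_1<r<\nu/2$, and $|\ve|\le C\ln(2\nu/r)$ in $B_\nu$. Hence
\begin{equation}\label{src}
|\LL u_2|\le C\eps\,r^{-2}\ln(2\nu/r)\,\one_{r<\nu}.
\end{equation}
In the strip $0<y<\frac12$ we have $|f'|\ge\partial_y\psi_A\ge\frac34(1+x^2)$. So \eqref{G} gives
$$|\nabla\psi-\nabla\psi_A|\le C\delta\,\partial_y\psi_A,\qquad\psi=(1+O(\delta))\psi_A$$
there. Thus $\psi$ increases in $y$, from $0$ at $y=0$ to more than $\frac14$ at $y=\frac12$. Put
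$$\Pi_t=\{z\in B_R:\ 0<y<\tfrac12,\ \psi<t\}.$$
In $\Pi_{1/4}$ we have $\psi|\sigma|\le C\delta$.

Our barrier is modelled on the vorticity of the Oseen fundamental solution. For $Y>0$ let $\varrho=\sqrt{X^2+Y^2}$, $\xi=\varrho-X$, and
$$b(X,Y)=Y^\alpha\varrho^{-\beta}e^{-\lambda\xi},\qquad\alpha=\tfrac45,\quad\beta=\tfrac54,\quad\lambda=\tfrac{49}{100}.$$
Using $\xi_X=-\xi/\varrho$, $|\nabla\xi|^2=2\xi/\varrho$ and $\Delta\xi=1/\varrho$, we compute
$$\frac{b_X-\Delta b}b=\frac{\alpha(1-\alpha)}{Y^2}+\frac{(1+2\alpha)\lambda-\beta}\varrho+\frac{\beta(2\alpha-\beta)}{\varrho^2}+(1-2\lambda)\Bigl(\lambda+\frac\beta\varrho\Bigr)\frac\xi\varrho .$$
All the coefficients are positive. With $\Xi=Y^{-2}+(1+\xi)/\varrho$, we therefore have $b_X-\Delta b\ge cb\,\Xi$. Direct differentiation also gives
$$|b_X|+|\nabla^2b|\le Cb\,\Xi,\qquad|b_Y|\le CYb\,\Xi,\qquad|\nabla b|\le Cb\sqrt\Xi.$$
Now substitute $X=\varphi/\nu$, $Y=\psi/\nu$, and let $\mathcal B=b(X,Y)$ in $\Pi_{1/4}$. Note that
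\begin{equation}\label{comp}
\nu\varrho\asymp r(1+x^2),\qquad\nu Y\asymp y(1+x^2).
\end{equation}
The chain rule gives
\begin{multline*}
\LL\mathcal B=\nu^{-1}\bigl[b_X\nabla^\perp\psi\cdot\nabla\varphi-b_{XX}|\nabla\varphi|^2-2b_{XY}\nabla\varphi\cdot\nabla\psi-b_{YY}|\nabla\psi|^2\bigr]\\
-b_Y\sigma+\nabla^\perp\psi_S\cdot\nabla\mathcal B.
\end{multline*}
The bracket equals $|f'|^2\bigl(b_X-\Delta b+O(\delta b\,\Xi)\bigr)$. The term $b_Y\sigma$ is $O(\delta\nu^{-1}b\,\Xi)$, because $\psi|\sigma|\le C\delta$. So is the last term, because in $B_\nu$ we have $|\nabla\psi_S|\le C\eps\nu/r\le C\eps\sqrt\Xi$. For small $\delta$ we conclude that $\LL\mathcal B\ge c\nu^{-1}b\,\Xi>0$. In particular, in the upper half of $B_\nu$,
$$\LL(\nu^{-1}\mathcal B)\ge c\nu^{-2}\varrho^{\alpha-\beta-2}\ge cr^{-2}(\nu/r)^{9/20},$$
which dominates the source in \eqref{src}. Similarly, since $\psi|\nabla\psi_S|\le C\eps\nu$,
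$$\LL\psi^\alpha=\alpha\psi^{\alpha-2}\bigl[\nu(1-\alpha)|\nabla\psi|^2-\nu\psi\sigma+\psi\,\nabla^\perp\psi_S\cdot\nabla\psi\bigr]\ge0\quad\text{in }\Pi_{1/4}.$$

Let $M$ be the supremum of $|u_2|$ over the part of the upper half-disk outside $\Pi_{1/8}$. There $\LL u_2=0$, so $M$ is attained on the curve $\{\psi=\frac18\}\cap\partial\Pi_{1/8}$. The function $u_2$ vanishes on the real axis and on $S_R$. The comparison principle gives
$$|u_2|\le C\eps\nu^{-1}\mathcal B+M(4\psi)^\alpha\quad\text{in }\Pi_{1/4}.$$
On the curve just mentioned, $\xi\ge Y^2/(2\varrho)\ge c_R/\nu$. Hence $M\le C_Re^{-c_R/\nu}+2^{-\alpha}M$. We arrive at
\begin{equation}\label{u2}
|u_2|\le C\eps\nu^{-1}\mathcal B\,\one_{\Pi_{1/4}}+C_Re^{-c_R/\nu}\qquad(y>0).
\end{equation}

The inequality $Y^2\le2\xi\varrho$ implies $Yb\le C$. Together with \eqref{comp}, it also gives, for $r\le1$,
$$\mathcal B\le C(y/\nu)^{4/5}(r/\nu)^{-5/4}e^{-cy^2/(\nu r)}.$$
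Integrating, we find for $j<0$ that
$$[\nu^{-1}\mathcal B\,\one_{\Pi_{1/4}}]_j\le C\min\{t^{11/20},t^{-1/20}\},\qquad t=2^j/\nu.$$
For $j\ge0$ the same bound holds with $C_R$ in place of $C$, and these terms add up to at most $C_R\nu^{1/20}$. Thus, for $\nu\le\nu_0(R)$ and uniformly in $r_1$,
\begin{equation}\label{u2b}
\sum_j[u_2]_j\le C\eps,\qquad\psi_A|u_2|\le C\eps\quad\text{for }0<y<\tfrac12.
\end{equation}

{\sc Step 5: the fixed point.} By \eqref{om1}, \eqref{u1}, \eqref{u1b} and \eqref{u2b}, $\mathcal T$ maps $\mathcal K$ into itself if $\eps/\delta$ is small and $\nu\le\nu_0(R)$. The map is continuous, because convergence of $\sigma$ in $L^{5/2}$ implies convergence of $\psi$ and $\omega_1$ in $C^1(\overline{\mathcal D})$. For fixed $R,\nu,r_1$ the energy estimates show that its range is bounded in $H^1(\mathcal D)$, hence relatively compact in $L^{5/2}$. Schauder's theorem gives a fixed point $\sigma$.

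The vorticity of the corresponding field $\ve$ is $\omega=\omega_S+\omega_1+u_1+u_2$, and $\LL\omega=0$ in $\Omega$. By elliptic regularity, $\ve$ is smooth in $\Omega$. The field $\nu\Delta\ve-(\ve\cdot\nabla)\ve$ is curl-free. It is symmetric about the real axis, so its circulation along each circle $S_r$ vanishes. Therefore it is the gradient of a single-valued pressure, and $\ve/\nu$ solves \eqref{NS}.

The representation \eqref{profile} follows from \eqref{om1}, \eqref{om2}, \eqref{u1} and \eqref{u2b}. Finally,
$$\int_\Omega|\nabla^2\psi_A|^2\le CR^4,\qquad\int_\Omega|\nabla^2G\sigma|^2\le\int\sigma^2\le C\ln R,\qquad\int_\Omega|\nabla^2\psi_S|^2\le C\ell,$$
which gives the bound for $\nabla\ve$.
\end{proof}

\section{Examples showing that the estimates are sharp}\label{s:sharp}

\begin{proof}[\sc Proof of Theorem \ref{t:sharp}]
Let $\theta=\theta_j+\phi$ with $|\phi|<\pi/6$. Then $1-e^{6i\theta}=2\cos3\phi\ e^{3i\phi}$ and $\cos3\phi=|\sin3\theta|$. Hence
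$$g(\theta)=\operatorname{Im}\bigl[e^{i\theta}(1-e^{6i\theta})^{-1/3}\bigr]=\sum_{j\ge0}\gamma^{(3)}_j\sin(1+6j)\theta.$$
By \eqref{gauss},
$$\int_0^{2\pi}g\,e^{-i\theta}d\theta=-i\pi,\qquad\int_0^{2\pi}g^2d\theta=\frac\pi\kappa.$$
Take a field $\ve$ from Theorem~\ref{t:exist}, with $r_2=R$, and put $L=\ell+\kappa\ln R$. By \eqref{profile} and \eqref{fourier}, for this field
$$V=\frac\eps2L+O(1),\qquad D_\omega=\pi\eps^2L+O(1),\qquad m\ge\frac V2.$$
So, once $L$ exceeds a universal constant, the solution $\we=\ve/\nu$ satisfies
\begin{equation}\label{ex}
\frac{4\pi V^2}{D_\omega}\ge L-C,\qquad\frac D{D_\omega}\le C\Bigl(\frac{R^4}L+1\Bigr),\qquad\frac1{r_1m}\le\frac{C\nu}{r_1L},
\end{equation}
where the last inequality refers to cases (II) and (III).

Let $K\ge K_0$ and $\mu>0$ be given. For part (a) put $\Lambda=\ln(2+K)$, and for part (b) put $\Lambda=\ln(2+\mu+K)$. Define $R$ by
$$R^4=c_0K\Lambda.$$
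Here $c_0$ is a small universal constant, and $K_0$ is chosen after $c_0$, so large that $c_0\ln K_0\ge4$ and $c_0K_0^{1/4}\ge4$. We use the three cases of Theorem~\ref{t:exist} as follows.
\begin{itemize}
\item For (a) take case (I). Then $L=F_1(K)+O(1)$.
\item For (b), if $\mu\Lambda\le(K\Lambda)^{1/4}$, take case (II) with $\nu$ so small that $1/(r_1m)\le\mu$. Then $L=(1+\kappa)\ln R=F_2(\mu,K)+O(1)$.
\item For (b), if $\mu\Lambda>(K\Lambda)^{1/4}$, take case (III) with $\nu/r_1=c_0\mu\Lambda\ge4$. Then $L=\ln(c_0\mu\Lambda)+\kappa\ln R=F_2(\mu,K)+O(1)$.
\end{itemize}
In all cases $L\ge\frac\kappa4\ln K$. In the second case $\mu\le K^{1/4}$, and in the third $\ell\ge\ln_+\mu$. Hence $L\ge c\Lambda$ with $c$ independent of $c_0$. By \eqref{ex},
$$D/D_\omega\le C(c_0K+1)\le K,$$
and in the third case $1/(r_1m)\le Cc_0\mu\le\mu$, provided that $c_0$ is small and $K_0$ is large. The first inequality in \eqref{ex} is the required lower bound. In part (a) it remains to rescale $B_R$ to $B_1$, which changes neither $V^2/D_\omega$ nor $D/D_\omega$.
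\end{proof}

\end{document}
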